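\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\mathfrak i}
\newcommand{\F}{\mathbb F}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}

\title[Ideals having a fixed class of nilpotence]{Ideals of strictly upper triangular matrices having a fixed class of nilpotence:\\ structure and enumeration}
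\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews, Krattenthaler, Orsina and Papi counted the $ad$-nilpotent ideals of a Borel subalgebra of $sl(N,\mathbb C)$ by class of nilpotence. These are the torus-stable ideals of the Lie algebra $\n$ of strictly upper triangular matrices. We remove the stability assumption. Over any finite field $\F_q$, the ideals of $\n$ of class less than $k$, weighted according to their number of generators, have a rational generating function whose denominator is a deformed Chebyshev polynomial. We determine the numerator whenever the characteristic is at least $k$. In characteristic greater than $k$, the number of these ideals is a polynomial in $q$, and its value at $q=1$ is the number of Dyck paths of length $2N$ and height at most $k$. As applications, we count the normal subgroups of the unitriangular group by class of nilpotence, and the Abelian ideals over every finite field.
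\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $\n=\n_N$ be the Lie algebra of strictly upper triangular $N\times N$ matrices over $K$. For an ideal $L$ of $\n$, put $L^1=L$ and $L^{m+1}=[L,L^m]$. The class of nilpotence $\cl(L)$ is the least $k\ge0$ with $L^{k+1}=0$.

For $K=\mathbb C$, the ideals of $\n$ that are stable under the diagonal torus are the $ad$-nilpotent ideals of the Borel subalgebra of $sl(N,\mathbb C)$. They are spanned by matrix units. By a theorem of Peterson (see \cite{Ko}), exactly $2^{N-1}$ of them are Abelian. Orsina and Papi \cite{OP} counted them by class of nilpotence. Andrews, Krattenthaler, Orsina and Papi \cite[Ths.~4.4 and 4.6]{AKOP} then showed that those of class less than $k$ are equinumerous with the Dyck paths of length $2N$ and height at most $k$. Their number is therefore the coefficient of $x^N$ in
\begin{equation}\label{cheb}
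\frac{U_{k}(1/2\sqrt x)}{\sqrt x\,U_{k+1}(1/2\sqrt x)},
\end{equation}
where $U_k$ is the Chebyshev polynomial of the second kind. The other simple Lie algebras were treated in \cite{KOP}.

Arbitrary ideals of $\n$ were studied by Levchuk \cite{L74,L76}. He related them to the normal subgroups of the unitriangular group and found the maximal Abelian ones. The problem of counting the ideals over $\F_q$ was raised in \cite{EL}. Gagnon \cite{Ga} classified them combinatorially and expressed their number as a sum over configurations, which Khodyunya \cite{Kh} has recently evaluated. These counts do not keep track of the class of nilpotence, and to our knowledge no such refinement is known.

In this paper we extend the enumeration of \cite{AKOP} to all ideals of $\n$. Let $K=\F_q$, and let $d(L)=\dim L/[\n,L]$ be the minimal number of generators of the ideal $L$. We record this number by means of the basis
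\[
\omega_d=\prod_{i=0}^{d-1}(u+1-q^i),\qquad d\ge0,
\]
of the polynomial ring $\mathbb Q[u]$. Our main result, Theorem~\ref{main}, states that for $k\ge2$
\begin{equation}\label{intro}
\sum_{N\ge0}x^N\sum_{\substack{L\text{ ideal of }\n_N\\ \cl(L)<k}}\omega_{d(L)}
=\frac{P_{k-1}+E_k}{P_k}.
\end{equation}
Here the $P_k$ are the explicit polynomials \eqref{defP}, and $E_k$ is a polynomial of degree at most $4k-2$ in $x$. If the characteristic $p$ exceeds $k$, then $E_k=\varepsilon_kx^{k+1}$, where
\begin{equation}\label{eps}
\varepsilon_k=\begin{cases}u^{k/2}(q-1)^{k/2}&\text{if $k$ is even,}\\ u\,(q-1)^{k-1}&\text{if $k$ is odd.}\end{cases}
\end{equation}
At $q=u=1$ the resulting formula becomes \eqref{cheb}. The condition $p>k$ is sharp. For $p=k$ we also determine $E_k$. For $p<k$ we do not have a closed form for $E_k$, but \eqref{intro} reduces the problem for all $N$ to the cases $N\le 4k-2$.

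In Section~2 we describe the ideals with a given support. Section~3 deals with the new difficulty, which is that the class of nilpotence of $L$ is not determined by its support. Cancellation can lower the class, but by at most one, and for $p>k$ we say exactly when this happens (Theorem~\ref{class}). The answer, which is also valid over $\mathbb C$, rests on a theorem of Duchamp and Thibon \cite{DT} about free Lie algebras.

In Section~4 we use a version of the bijection of \cite[Sec.~5]{AKOP} to turn the enumeration into a weighted count of plane forests. The main theorem follows in Section~5, together with a $q$-analogue of Peterson's theorem in type $A$ (Corollary~\ref{abelian}). Section~6 carries the results over to normal subgroups.

\smallskip
The following notation is used throughout. The characteristic of $K$ is $p$, with $p=\infty$ in characteristic zero. We write $e_{ij}$ for the matrix units and $X_{ij}$ for the entries of a matrix $X$. A pair $(i,j)$ with $1\le i<j\le N$ is a \emph{cell}. The Gaussian binomial coefficient is $\qbin mdq$, and $\binom mj=0$ unless $0\le j\le m$. The word ``ideal'' always means an ideal of $\n$.

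\section{Algebraic preliminaries}

The description of ideals in this section is due, in a different language, to Levchuk \cite{L76} and Gagnon \cite{Ga}. Our strips are the rows of Gagnon's tight splices, called gluing components in \cite{Kh}. We give proofs because we also need to control $[\n,L]$.

A \emph{pattern} of size $N$ is a set $\Phi$ of cells which, together with $(i,j)$, contains all $(h,l)$ with $h\le i$ and $l\ge j$. Patterns correspond bijectively to Dyck words of length $2N$. Number the up-steps $\sU_1,\dots,\sU_N$ and the down-steps $\sD_1,\dots,\sD_N$ from left to right, and let $(i,j)\in\Phi$ if and only if $\sD_i$ precedes $\sU_j$.

The \emph{depth} of $(h,l)\in\Phi$ is the maximum of $(i-h)+(l-j)$ over all $(i,j)\in\Phi$ with $i\ge h$ and $j\le l$. Cells of depth $0$ are \emph{corners}. Thus $(i,j)$ is a corner if and only if the factor of the word from $\sD_i$ to $\sU_j$ is $\sD\sU$. It has depth $1$ if and only if this factor is $\sD\sU\sU$, $\sD\sU\sD\sU$ or $\sD\sD\sU$.

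Let $\ii_m$ be the span of the matrix units of depth at least $m$, and put $\ii=\ii_0$. Then $[\n,\ii_m]\subseteq\ii_{m+1}$ and $[\n^2,\ii]\subseteq\ii_2$. The \emph{support} of an ideal $L$ is the set of cells at which some element of $L$ is nonzero.

\begin{lemma}\label{basic}
Let $L$ be an ideal with support $\Phi$.

{\rm(a)} The set $\Phi$ is a pattern. For $(i,l)\in\Phi$, some element of $L$ has the $i$th unit vector as its $l$th column, and some element has the $l$th unit vector as its $i$th row.

{\rm(b)} The ideal $[\n,L]$ contains $\ii_2$, and its support consists of all cells of $\Phi$ other than the corners.
\end{lemma}

\begin{proof}
For $h<i<l$, the $l$th column of $[e_{hi},X]$ is $X_{il}$ times the $h$th unit vector. Taking $i$ maximal with $(i,l)\in\Phi$, we see that the $l$th columns of the elements of $L$ fill the span of the first $i$ unit vectors. Rows are treated symmetrically. This proves (a) and the statement about the support of $[\n,L]$.

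Let $(i,j)\in\Phi$, and choose $X\in L$ whose $j$th column is the $i$th unit vector. Then
\[
[e_{hi},[X,e_{jl}]]=e_{hl}\quad(h<i,\ l>j),\qquad
[[X,e_{j,j+1}],e_{j+1,l}]=Xe_{jl}=e_{il}\quad(l\ge j+2).
\]
By symmetry, $e_{hj}\in[\n,L]$ for $h\le i-2$. Every cell of depth at least $2$ arises in one of these three ways.
\end{proof}

A \emph{strip} of length $r\ge1$ in $\Phi$ is a family of factors of the Dyck word of the form
\begin{equation}\label{strip}
\sD_{s_0}\sU_{s_1}\sU_{s_1+1},\qquad
\sD_{s_i}\sU_{s_{i+1}}\sD_{s_i+1}\sU_{s_{i+1}+1}\ \ (1\le i<r),\qquad
\sD_{s_r}\sD_{s_r+1}\sU_{s_{r+1}+1}.
\end{equation}
Its cells are $(s_i,s_{i+1}+1)$ for $0\le i\le r$, and they have depth $1$. Its \emph{links} are $s_1,\dots,s_r$. We say that the link $s$ \emph{joins} the corner in column $s$ to the corner in row $s+1$.

\begin{example}
The word $\sU_1\sD_1\sU_2\sU_3\sD_2\sD_3\sU_4\sD_4$ has one strip, with cells $(1,3)$ and $(2,4)$. Its only link is $2$, which joins the corners $(1,2)$ and $(3,4)$.
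\end{example}

The entries at the corners are coordinates on $\ii/\ii_1$. Let $H$ be a subspace of $\ii/\ii_1$ on which none of them vanishes identically. The image of an ideal with support $\Phi$ is such a subspace. Call a strip \emph{tight} if, for each of its links, the entries at the two corners it joins are proportional on $H$. Let $R(H)$ be spanned by $\ii_2$ and all $[X,e_{s,s+1}]$ with $X+\ii_1\in H$.

\begin{proposition}\label{structure}
{\rm(a)} The ideals with support $\Phi$ and image $H$ are the subspaces $L$ of $\ii$ which have image $H$ and contain $R(H)$. For each of them, $[\n,L]=R(H)$.

{\rm(b)} The space $R(H)$ is spanned by the matrix units of the cells of $\Phi$ that are neither corners nor cells of tight strips, together with one hyperplane in the span of the cells of each tight strip. This hyperplane depends only on the ratios of the corner entries at the links of the strip.
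\end{proposition}

\begin{proof}
For any subspace $L\subseteq\ii$ with image $H$, we have $[\n,L]+\ii_2=R(H)$. So (a) follows from Lemma~\ref{basic}.

For (b), we have
\begin{equation}\label{relation}
[X,e_{s,s+1}]\equiv X_{is}\,e_{i,s+1}-X_{s+1,m}\,e_{sm}\pmod{\ii_2}.
\end{equation}
Here the first term is present if column $s$ has a corner $(i,s)$ and $(i,s+1)$ has depth $1$. The second is present if row $s+1$ has a corner $(s+1,m)$ and $(s,m)$ has depth $1$. As $s$ varies, a cell of type $\sD\sU\sU$ occurs once, as a first term. A cell of type $\sD\sD\sU$ occurs once, as a second term. A cell of type $\sD\sU\sD\sU$ occurs once in each role.

Draw an edge between the two cells whenever both terms are present. This divides the cells of depth $1$ into paths. Since no corner entry vanishes on $H$, if $R(H)$ contains the matrix unit of one cell of a path, then it contains all of them. This happens if some relation \eqref{relation} involving the path has a single term, or has two coefficients which are not proportional on $H$. The remaining paths are exactly the tight strips. For a tight strip of length $r$, the relations give $r$ independent vectors in the span of its $r+1$ cells.
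\end{proof}

The next formula refines \cite[Cor.~4.2]{Ga} by the number of generators.

\begin{proposition}\label{weight}
Let $K=\F_q$, and let $\Phi$ have $c$ corners. The sum of $\omega_{d(L)}$ over the ideals $L$ with support $\Phi$ is
\begin{equation}\label{W}
W(\Phi)=u^c\prod_{\text{\rm strips}}\bigl(1+u^{1-r}(q-1)^r\bigr),
\end{equation}
where $r$ denotes the length of the strip.
\end{proposition}

\begin{proof}
It suffices to take $u=q^\ell-1$ with $\ell\ge1$. Then $\omega_d$ is the number of $\ell$-tuples spanning $K^d$. So we must count \emph{framed ideals}, that is, ideals $L$ with an $\ell$-tuple spanning $L/[\n,L]$.

By Proposition~\ref{structure}, a framed ideal is specified in two steps. First choose an $\ell$-tuple in $\ii/\ii_1$ by assigning a nonzero vector of $K^\ell$ to each corner. This determines $H$. Then lift the tuple to $\ii/R(H)$ by assigning an arbitrary vector of $K^\ell$ to each tight strip.

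Let $S$ be the set of strips that receive a nonzero vector, and let $\rho$ be the sum of their lengths. Their $\rho$ links form a forest on the set of corners. Indeed, each corner is joined to at most one corner in a later row and to at most one in an earlier row. Hence $u^{c-\rho}(q-1)^{\rho}$ choices in the first step make all strips of $S$ tight. The second step contributes $u^{|S|}$. Summing over $S$ gives \eqref{W}.
\end{proof}

\section{Determining the class of nilpotence}

A \emph{chain} with $m$ steps in a pattern $\Phi$ is a sequence $c_0<\dots<c_m$ with all $(c_{j-1},c_j)\in\Phi$. The \emph{class} of $\Phi$ is the largest number $k$ of steps in a chain. The space $\ii^m$ is spanned by the $e_{ij}$ for which a chain with $m$ steps leads from $i$ to $j$. In particular it is also the $m$th associative power of $\ii$, and $\cl(\ii)=k$.

Assume $k\ge1$. Put $a_0=1$, and let $a_j$ be minimal with $(a_{j-1},a_j)\in\Phi$. This is the zig-zag algorithm of \cite[Sec.~3]{AKOP}. Dually, put $b_k=N$, and let $b_{j-1}$ be maximal with $(b_{j-1},b_j)\in\Phi$. Both sequences are longest chains, and every longest chain satisfies $a_j\le c_j\le b_j$. Moreover $(a_j,b_j)\notin\Phi$, since otherwise $a_0,\dots,a_j,b_j,\dots,b_k$ would be a longer chain. In particular $b_{j-1}<a_j$.

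We call the integer intervals $B_j=[a_j,b_j]$ the \emph{blocks} of $\Phi$. The possibly empty intervals $\Gamma_j=[b_{j-1}+1,a_j-1]$ are its \emph{gaps}, and we put $\Gamma_0=\Gamma_{k+1}=\emptyset$. The Dyck word of $\Phi$ factors as
\begin{equation}\label{factor}
\sU_1\cdots\sU_{b_0}\ \sigma_0\,\pi_1\,\sigma_1\,\pi_2\cdots\pi_k\,\sigma_k\ \sD_{a_k}\cdots\sD_N ,
\end{equation}
where $\pi_j$ runs from $\sD_{a_{j-1}}$ to $\sU_{b_j}$. Thus $\pi_j$ is a shuffle of the letters $\sD$ indexed by $B_{j-1}$ with the letters $\sU$ indexed by $B_j$, beginning with $\sD$ and ending with $\sU$. The word $\sigma_j$ is a shuffle of the letters $\sD$ indexed by $\Gamma_j$ with the letters $\sU$ indexed by $\Gamma_{j+1}$. Conversely, any intervals and shuffles of this kind give, by \eqref{factor}, a pattern of class $k$ with these blocks.

A pattern whose gaps are all empty is a \emph{core}. Deleting the $\sigma_j$ from \eqref{factor} produces a core $\Phi^\circ$ of class $k$. If $L$ is an ideal with support $\Phi$, deleting the rows and columns indexed by the gaps produces an ideal $L^\circ$ with support $\Phi^\circ$.

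We call $L$ \emph{exceptional} if $L^k=0$. A product of $k$ elements of $L$ involves only entries on longest chains. Hence $L$ is exceptional if and only if $L^\circ$ is. For $k=1$ there are no exceptional ideals.

Our main tool is a pair of multilinear forms on $L$,
\[
\alpha_j(X_1,\dots,X_j)=(X_1\cdots X_j)_{1,a_j},\qquad
\beta_j(X_1,\dots,X_{k-j})=(X_{k-j}\cdots X_1)_{b_j,N},
\]
with $\alpha_0=\beta_k=1$. They are nonzero. Indeed, by Lemma~\ref{basic}(a) we may choose each $X_m$ to map the $a_m$th unit vector to the $a_{m-1}$th, and then $\alpha_j=1$. The same argument with rows applies to $\beta_j$.

A chain ending at $a_i$ has at most $i$ steps, and a chain starting at $b_j$ has at most $k-j$. So for $a_i<b_j$ and $m=i+k-j$, expanding the brackets gives
\begin{equation}\label{shuffle}
(\ad X_1\cdots\ad X_m\,e_{a_i,b_j})_{1N}=(-1)^{k-j}(\alpha_i\sh\beta_j)(X_1,\dots,X_m),
\end{equation}
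where $\sh$ is the shuffle product of multilinear forms. Since $L$ is an ideal, $\ad X_1\cdots\ad X_m\,Y$ lies in $L^m$ for every $Y\in\n$ and $m\ge1$.

\begin{proposition}\label{drop}
Over any field, let $L$ be an ideal whose support has class $k\ge2$. Then $\cl(L)$ is $k$ or $k-1$. If $L$ is exceptional, then $|B_0|=|B_k|=1$ and $|B_j|\le4$ for all $j$.
\end{proposition}

\begin{proof}
Clearly $\cl(L)\le k$. The element
\[
\ad X_1\cdots\ad X_{k-1}\,e_{a_{k-1},N}=X_1\cdots X_{k-1}e_{a_{k-1},N}
\]
of $L^{k-1}$ is nonzero for suitable $X_m\in L$, because $\alpha_{k-1}\neq0$. This proves the first assertion.

If $a_0<b_0$, then \eqref{shuffle} with $i=j=0$ shows that $L^k\ne0$. The case $a_k<b_k$ is the same.

Now let $0<j<k$ and $b_j\ge a_j+4$. The $(1,a_j+1)$ entry of $\ad X_1\cdots\ad X_j\,e_{a_j,a_j+1}$ is $\alpha_j(X_1,\dots,X_j)$. So $(1,a_j+1)$ is in the support of the ideal $L^j$, and Lemma~\ref{basic}(b) gives $e_{1,b_j-1}\in L^j$. By symmetry, some $Y\in L^{k-j}$ has $Y_{b_j-1,N}\ne0$. Then $[e_{1,b_j-1},Y]$ is a nonzero element of $L^k$.
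\end{proof}

Suppose that all blocks are singletons, so that the longest chain is unique. Define nonzero linear forms on $L$ by $v_j(X)=X_{a_{j-1},a_j}$. For $k\ge2$, we call $L$ \emph{degenerate} if its longest chain is unique and
\begin{equation}\label{deg}
\begin{gathered}
\text{either $v_1,\dots,v_k$ are all proportional,}\\
\text{or $k$ is even and $v_j$ is proportional to $v_{k+1-j}$ for every $j$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{class}
Let $k\ge2$, and consider ideals whose support has class $k$.

{\rm(a)} Over any field, the degenerate ideals have class of nilpotence $k-1$.

{\rm(b)} If $p>k$, then all the other ideals have class of nilpotence $k$.

{\rm(c)} If $p\le k$, then there is an exceptional ideal which is not degenerate, and whose support is a core of size at most $k+2$.
\end{theorem}

\begin{example}
Let $N=k+1$. The matrices with constant superdiagonal form a degenerate ideal. For even $k$, so do the matrices with palindromic superdiagonal.
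\end{example}

The proof requires two lemmas about multilinear forms on a finite-dimensional space. We write tensor products of linear forms as words.

\begin{lemma}\label{domain}
Let $\alpha$ and $\beta$ be nonzero multilinear forms whose degrees add up to $m$, and suppose that $\alpha\sh\beta=0$. Then $p\le m$. If $p=m$ and $K$ is finite, then $\alpha$ and $\beta$ are scalar multiples of tensor powers of one linear form.
\end{lemma}

\begin{proof}
Take an ordered basis of the dual space as alphabet. We use Radford's theorem, in the form \cite[Th.~6.1]{Re}: if $l_1>\dots>l_s$ are Lyndon words, then
\[
\frac{l_1^{\sh m_1}\sh\cdots\sh l_s^{\sh m_s}}{m_1!\cdots m_s!}
\]
equals $l_1^{m_1}\cdots l_s^{m_s}$ plus an integral combination of smaller words of the same length. Every word has a unique factorization of this form.

Consider the homomorphism from the polynomial ring on the Lyndon words, graded by length, to the shuffle algebra over $K$. By the above, it is bijective in degrees less than $p$, and its kernel in degree $p$ is spanned by the $p$th powers of the letters.

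Both $\alpha$ and $\beta$ have positive degree. If $m\le p$, they therefore lift to nonzero polynomials whose product lies in the kernel. This forces $m=p$. If $K$ is finite, the product is the $p$th power of a linear form, and unique factorization finishes the proof.
\end{proof}

For forms of degree $k$, write $w\sim w'$ if $w$ and $w'$ agree on all Lie elements of degree $k$ in the tensor algebra. Reversal multiplies these Lie elements by $(-1)^{k-1}$, so the reversed form satisfies $\tilde w\sim(-1)^{k-1}w$. In two letters $\xi,\eta$, the Lie elements of degree $k$ which are linear in $\eta$ are the multiples of $(\ad\xi)^{k-1}\eta$. Hence, for any linear forms $v$ and $w$,
\begin{equation}\label{binom}
v^iwv^{k-1-i}\sim(-1)^i\binom{k-1}i\,wv^{k-1}.
\end{equation}

For words over $\mathbb Z$, the next lemma is the theorem of Duchamp and Thibon \cite{DT}; see also \cite{Mi}. We need it for arbitrary linear forms, and in positive characteristic.

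\begin{lemma}\label{words}
Let $v_1,\dots,v_k$ be nonzero linear forms, with $k\ge2$. If \eqref{deg} holds, then $v_1\cdots v_k\sim0$. The converse is true if $p\ge k$.
\end{lemma}

\begin{proof}
A power $v^k$ factors through a one-dimensional space, so $v^k\sim0$. A palindrome $w$ of even length satisfies $w\sim-w$, so $w\sim0$ in characteristic zero. This is a polynomial identity with integer coefficients, and so it holds over every field.

For the converse, first let $w\sim0$ be a word in two letters $\la,\lb$, dual to vectors $\xi,\eta$. We show by induction on $k$ that $w$ is a power of a letter or a palindrome of even length. Note that a single letter is never equivalent to $0$. Let $\partial_\xi$ be the transpose of $\ad\xi$, that is,
\[
\partial_\xi(v_1\cdots v_k)=v_1(\xi)\,v_2\cdots v_k-v_k(\xi)\,v_1\cdots v_{k-1}.
\]
Both $\partial_\xi$ and $\partial_\eta$ preserve $\sim$.

Suppose that $v_1\neq v_k$. Applying $\partial_\xi$ and $\partial_\eta$ gives $v_2\cdots v_k\sim0$ and $v_1\cdots v_{k-1}\sim0$. So $k\ge3$, and by induction both words are palindromes. It follows that $v_i=v_{i+2}$ for all $i$. Thus $w$ is alternating, of even length. But then $v_2\cdots v_k$ has odd length and is not a power, contrary to the induction hypothesis.

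So if $w$ is not a power, we may write $w=\la^i\mu\la^j$, where $i,j\ge1$ and $\mu$ begins and ends with $\lb$. Then
\[
\partial_\xi^{\,i+j}w=\pm\binom{i+j}{j}\mu,\qquad
\partial_\xi^{\,i+j-1}w=\pm\frac{(i+j-1)!}{i!\,j!}\,(i\,\la\mu-j\,\mu\la).
\]
Since $i+j<k\le p$, the scalar factors are nonzero. The first equation gives $\mu\sim0$. By induction $\mu$ is a palindrome, whence $\mu\la\sim(-1)^{|\mu|}\la\mu$. By the preceding paragraph, $\la\mu\not\sim0$. The second equation now gives $i=(-1)^{|\mu|}j$ in $K$. As $i+j<p$, the length $|\mu|$ is even and $i=j$. So $w$ is a palindrome of even length.

Now let $v_1\cdots v_k\sim0$ for arbitrary forms, not all proportional. We may extend $K$ to an infinite field. Fix $j$, and let $J$ be the set of all $m$ for which $v_m$ is proportional to $v_j$. Choose $\xi$ with $v_j(\xi)\ne0$, and choose $\eta\in\ker v_j$ with $v_m(\eta)\ne0$ for all $m\notin J$.

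Among the words of length $k$ in $\xi,\eta$ with exactly $|J|$ letters $\xi$, the form $v_1\cdots v_k$ is nonzero on just one, namely the word having $\xi$ at the positions in $J$. This word therefore has coefficient zero in every Lie polynomial in two letters. It is not a power, so it is a palindrome of even length. Hence $k$ is even and $k+1-j\in J$.
\end{proof}

We also need a family of cores. For $0<j\le j'<k$, let $\Psi_{j,j'}$ be the core of class $k$ with
\[
\pi_j=\sD\sU\sU,\qquad \pi_m=\sD\sU\sD\sU\quad(j<m\le j'),\qquad\pi_{j'+1}=\sD\sD\sU,
\]
and $\pi_m=\sD\sU$ for all other $m$. It has a single strip, of length $r=j'-j+1$, and its size is $k+r+1$. Its $k+r-1$ corners are the steps of the two disjoint chains $a_0,\dots,a_{j'}$ and $b_j,\dots,b_k$. Its longest chains are $a_0,\dots,a_{m-1},b_m,\dots,b_k$ for $j\le m\le j'+1$.

Let $L$ have support $\Psi_{j,j'}$, and suppose that all corner entries restrict to the same form $v$ on $L$. Let $w_m(X)=X_{a_{m-1},b_m}$, for $j\le m\le j'+1$, be the entries at the cells of the strip. Then $X_1\cdots X_k=\varphi(X_1,\dots,X_k)\,e_{1N}$ on $L$, where by \eqref{binom}
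\begin{equation}\label{phi}
\varphi=\sum_{m=j}^{j'+1}v^{m-1}w_mv^{k-m}\sim\Biggl(\sum_{m=j}^{j'+1}(-1)^{m-1}\binom{k-1}{m-1}w_m\Biggr)v^{k-1}.
\end{equation}
By \eqref{relation}, the hyperplane attached to the strip has the equation $\sum_m w_m=0$.

\begin{proof}[Proof of Theorem \ref{class}]
If the longest chain is unique, then
\[
X_1\cdots X_k=v_1(X_1)\cdots v_k(X_k)\,e_{1N}
\]
on $L$. So $L$ is exceptional if and only if $v_1\cdots v_k\sim0$. With Lemma~\ref{words} and Proposition~\ref{drop}, this proves (a), and it proves (b) when all blocks are singletons.

If $a_j<b_j$ for some $j$ and $p>k$, then $\alpha_j\sh\beta_j\ne0$ by Lemma~\ref{domain}. So $L^k\ne0$ by \eqref{shuffle}, and (b) follows.

Now let $p\le k$. The coefficient $\binom m{p-1}$ is divisible by $p$ unless $m\equiv-1\pmod p$. Hence $p$ divides $\binom{k-1}{p-1}$ or $\binom k{p-1}$.

In the first case, let $L\subseteq\n_{k+1}$ consist of the matrices whose superdiagonal entries, other than the $p$th, are equal. This ideal is not degenerate, and it is exceptional by \eqref{binom}.

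In the second case put $j=p-1$, and let $L$ be generated by the sum of the matrix units at the corners of $\Psi_{j,j}$. Then $w_j+w_{j+1}=0$ on $L$. So \eqref{phi} gives $\varphi\sim\pm\binom kjw_jv^{k-1}=0$. Thus $L$ is exceptional, although its longest chain is not unique.
\end{proof}

In the boundary case $p=k$, the additional exceptional ideals can be listed.

\begin{proposition}\label{boundary}
Let $K$ be finite of characteristic $p=k$, and let the support of $L$ be a core of class $k$. Then $L$ is exceptional if and only if it is degenerate, or its support is some $\Psi_{j,j'}$ and $d(L)=1$.
\end{proposition}

\begin{proof}
If all blocks are singletons, Lemma~\ref{words} applies. So assume that they are not.

Let $L$ be exceptional. By Lemma~\ref{domain}, the forms $\alpha_{m-1}\sh\beta_m$ of degree $p-1$ are nonzero. If $e_{a_{m-1},b_m}$ were in $L$, then \eqref{shuffle} would give $L^k\neq0$. So by Lemma~\ref{basic}(b), each cell $(a_{m-1},b_m)$ has depth at most $1$. In other words, each $\pi_m$ is one of $\sD\sU$, $\sD\sU\sU$, $\sD\sU\sD\sU$ and $\sD\sD\sU$.

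Let $B_j,\dots,B_{j'}$ be the first maximal run of blocks of size $2$. By Proposition~\ref{drop} we have $0<j\le j'<k$. The words $\pi_1,\dots,\pi_{j'+1}$ are then those of $\Psi_{j,j'}$. In particular, for $m\le j'$ the form $\alpha_m$ is the product of the corner entries along $a_0,\dots,a_m$.

By \eqref{shuffle}, we have $\alpha_j\sh\beta_j=\alpha_{j'}\sh\beta_{j'}=0$. Lemma~\ref{domain} shows that $\alpha_{j'}$ and $\beta_j$ are multiples of powers of the corner entry $v(X)=X_{1,a_1}$. Hence $\beta_j$ vanishes whenever one of its arguments lies in $[\n,L]$.

Suppose that $(b_{m-1},b_m)$ is not a corner for some $m>j$. By Lemma~\ref{basic}, applied to $L$ and to $[\n,L]$, some element of $[\n,L]$ has the $b_m$th unit vector as its row $b_{m-1}$. Choosing the other arguments in $L$ in the same way, we get $\beta_j=1$, a contradiction. So $\pi_m\ne\sD\sU\sU$ for $m>j$, and the support is $\Psi_{j,j'}$. Every corner entry is now a factor of $\alpha_{j'}$ or of $\beta_j$, and is therefore proportional to $v$.

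It remains to consider an ideal $L$ with support $\Psi_{j,j'}$ whose corner entries are all proportional, a condition which also follows from $d(L)=1$. After conjugating by a diagonal matrix, we may assume that they all equal $v$. Since $(-1)^i\binom{p-1}i=1$ in $K$ for $0\le i<p$, formula \eqref{phi} becomes $\varphi\sim wv^{k-1}$ with $w=\sum_mw_m$. By Lemma~\ref{words}, $L$ is exceptional if and only if $w\in Kv$. By Proposition~\ref{structure}, $[\n,L]$ is the common kernel of $v$ and $w$ on $L$. So this condition says that $d(L)=1$.
\end{proof}

\section{Patterns and plane forests}

From now on $K=\F_q$, and we put $z=(q-1)x$. Let $A(y)$ be the power series determined by
\begin{equation}\label{defA}
A(y)=\cfrac1{1-\cfrac y{1-zy\,A(zy)}}=1+y+(1+z)y^2+(1+2z+2z^2)y^3+\cdots.
\end{equation}
This is the continued fraction with partial numerators $y,zy,zy,z^2y,z^2y,\dots$ that appears in Khodyunya's count of all ideals \cite[Sec.~4]{Kh}. We define polynomials $P_k\in\mathbb Z[x,u,q]$ by
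\begin{equation}\label{defP}
\sum_{k\ge0}P_kt^k=\frac1{1-t+xt\,A(uxt)}.
\end{equation}
Thus $P_0=1$, $P_1=1-x$, $P_2=(1-x)^2-ux^2$, and
\[
P_3=(1-x)^3-2ux^2(1-x)-u^2x^3\bigl(1+(q-1)x\bigr).
\]

Given a pattern $\Phi$, let the \emph{parent} of $j$ be the largest $i$ with $(i,j)\in\Phi$. If there is no such $i$, let $j$ be a root. The parent is a weakly increasing function of $j$. So we obtain a bijection between patterns of size $N$ and plane forests with $N$ vertices, numbered level by level from left to right. After encoding forests by Dyck paths, this is essentially the bijection of \cite[Sec.~5]{AKOP}.

The ancestors of $j$, followed by $j$, form a longest chain ending at $j$. Hence a pattern of class $k$ gives a forest with $k+1$ levels. The vertices $a_0,\dots,a_k$ are the first vertices on their levels, and $b_0,\dots,b_{k-1}$ are the ancestors of $N$.

The children of $i$ are the indices of the letters $\sU$ that immediately follow $\sD_i$. So corners correspond to vertices which are not leaves. Reading \eqref{strip} in the same way, we see that a strip of length $r$ corresponds to a vertex $s_0$ such that
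\begin{itemize}
\item its first subtree is a path with $r$ vertices, and
\item it has a second subtree, whose leftmost branch has at least $r$ edges.
\end{itemize}
In particular, the weight $x^NW(\Phi)$ is the product of the weights of the trees of the forest.

\begin{proposition}\label{forest}
Let $F_k$ be the sum of $x^NW(\Phi)$ over the forests with at most $k$ levels, including the empty forest. Then $F_k=P_{k-1}/P_k$ for $k\ge1$.
\end{proposition}

\begin{proof}
Let $G_{k,j}$ be the total weight of the trees with at most $k$ levels whose leftmost branch has at least $j$ edges. Then $G_{0,j}=0$ and $F_k=1/(1-G_{k,0})$. For $k,j\ge1$ we have
\[
G_{k,0}=x+G_{k,1},\qquad
G_{k,j}=ux\,F_{k-1}\Bigl(G_{k-1,j-1}+\sum_{r\ge j}z^rG_{k-1,r}\Bigr).
\]
Here $ux$ is the weight of the root, and the first term ignores a possible strip at the root. A strip of length $r$ at the root adds a term with the factor $u^{1-r}(q-1)^r$. Multiplied by the weight $x^ru^{r-1}$ of the first subtree, this factor becomes $z^r$. The second subtree gives $G_{k-1,r}$, and the remaining subtrees give $F_{k-1}$.

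Put $Q_k=(F_1\cdots F_k)^{-1}$, and define
\[
Q=\sum_{k\ge0}Q_kt^k,\qquad \gamma_j=\sum_{k\ge0}Q_kG_{k+1,j}\,t^k .
\]
The equations above become $Q=1+tQ-t\gamma_0$, $\gamma_0=xQ+\gamma_1$, and
\begin{equation}\label{system}
\gamma_j=y\Bigl(\gamma_{j-1}+\sum_{r\ge j}z^r\gamma_r\Bigr)\qquad(j\ge1),
\end{equation}
with $y=uxt$.

Regard $y$ and $z$ for the moment as indeterminates. Given $\gamma_0$, the system \eqref{system} has a unique solution in power series, found by iteration. It satisfies $\gamma_1=\rho(y)\gamma_0$ for a universal series $\rho$.

Put $\delta_j=\sum_{r>j}z^r\gamma_r$. Multiply the $i$th equation of \eqref{system} by $z^i$ and sum over $i>j$. This shows that the $\delta_j$ satisfy \eqref{system} with $zy$ in place of $y$. Hence $\delta_1=\rho(zy)\delta_0$. Together with $\delta_0-\delta_1=z\gamma_1$ and $\gamma_1=y(\gamma_0+\delta_0)$, this gives
\[
\rho(y)=\frac{y}{1-zy/(1-\rho(zy))}.
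\]
Comparing with \eqref{defA}, we find $1/(1-\rho)=A$. Therefore $\gamma_0=xQ\,A(uxt)$, and $Q$ is the series \eqref{defP}. So $Q_k=P_k$, as required.
\end{proof}

The same denominator $P_k$ appears when we count the ideals with a prescribed restriction to the core.

\begin{proposition}\label{core}
Let $M$ be an ideal whose support is a core of size $N_0$ and class $k\ge1$. Then
\[
\sum_{N}x^N\sum_{\substack{L\text{ \rm ideal of }\n_N\\ L^\circ=M}}\omega_{d(L)}=\frac{x^{N_0}\,\omega_{d(M)}}{P_k}.
\]
The inner sum is nonempty for every $N\ge N_0$.
\end{proposition}

\begin{proof}
Consider the factorization \eqref{factor} of a pattern $\Phi$. Each $\sigma_j$ is preceded by $\sU$ and followed by $\sD$. So every factor $\sD\sU$ lies inside one $\pi_j$ or one $\sigma_j$.

We claim that, for each link $s$ of a strip, $s$ and $s+1$ lie in the same block or in the same gap. Suppose that $s=b_j$, so that $j<k$. The letter $\sU_{b_{j+1}}$ lies between $\sD_s$ and $\sD_{s+1}$. By \eqref{strip}, $s$ is not the last link, and the next link is $b_{j+1}$. Continuing, we find that $b_k=N$ is a link, which is absurd. Symmetrically, $s+1=a_j$ would make $a_0-1=0$ a link. This proves the claim.

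It follows that the factors of a strip either all lie inside the $\pi_j$, or all lie inside the $\sigma_j$. The corners and strips of the first kind are exactly those of $\Phi^\circ$. Those of the second kind involve only indices in the gaps, and depend only on $\sigma=(\sigma_0,\dots,\sigma_k)$. Let $W'(\sigma)$ be their contribution to the product \eqref{W}.

Now recall the description of framed ideals in the proof of Proposition~\ref{weight}. By Proposition~\ref{structure}(b), deleting the gaps maps $R(H)$ onto the corresponding space for $\Phi^\circ$. So the vectors assigned to the corners and strips of the first kind describe a framing of $L^\circ$. The remaining vectors are chosen independently, in $W'(\sigma)>0$ ways. The gaps may have any sizes, which proves the last assertion. It also follows that the sum in question equals $x^{N_0}\omega_{d(M)}Z$, where
\[
Z=\sum_\sigma x^{|\Gamma_1|+\dots+|\Gamma_k|}\,W'(\sigma)
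\]
does not depend on the core.

To find $Z$, take the core whose blocks are singletons. It has $k$ corners and no strip, so the patterns with this core have total weight $x^{k+1}u^kZ$. They correspond to the forests with $k+1$ levels whose last level is a single vertex, lying on the leftmost branch of the first tree.

In such a forest, the other trees form an arbitrary forest with at most $k$ levels. For $0\le j<k$, the subtrees of $a_j$ after the first form an arbitrary forest with at most $k-j-1$ levels. No strip starts at any $a_j$. Hence $Z=F_kF_{k-1}\cdots F_1=1/P_k$.
\end{proof}

\section{Enumeration of ideals}

We can now prove the main theorem. Recall that $\varepsilon_k$ and $P_k$ are given by \eqref{eps} and \eqref{defP}.

\begin{theorem}\label{main}
Let $q$ be a power of the prime $p$, and let $k\ge2$. There is a polynomial $E_k\in\mathbb Z[x,u]$, depending on $q$ and of degree at most $4k-2$ in $x$, such that
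\begin{equation}\label{mainformula}
\sum_{N\ge0}x^N\sum_{\substack{L\text{ \rm ideal of }\n_N(\F_q)\\ \cl(L)<k}}\ \prod_{i=0}^{d(L)-1}(u+1-q^i)
=\frac{P_{k-1}+E_k}{P_k}.
\end{equation}
If $p>k$, then $E_k=\varepsilon_kx^{k+1}$. If $p=k$, then
\[
E_k=\varepsilon_kx^{k+1}+uq\sum_{r=1}^{k-1}(k-r)(q-1)^{k+r-2}x^{k+r+1}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{drop}, there are two kinds of ideals with $\cl(L)<k$: those whose support has class less than $k$, and the exceptional ones whose support has class $k$.

The first kind contributes $P_{k-1}/P_k$, by Propositions~\ref{weight} and~\ref{forest}. By Proposition~\ref{core}, the second kind contributes $E_k/P_k$, where
\[
E_k=\sum_Mx^{N_0}\,\omega_{d(M)} .
\]
Here $M$ runs over the exceptional ideals whose support is a core of class $k$, and $N_0$ is the size of this core. Proposition~\ref{drop} gives $N_0\le 2+4(k-1)$, so $E_k$ is a polynomial of the stated degree.

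The degenerate $M$ are counted, as in Proposition~\ref{weight}, by the $k$-tuples of nonzero vectors of $K^\ell$ satisfying \eqref{deg}, where $u=q^\ell-1$. For odd $k$ there are $u(q-1)^{k-1}$ such tuples. For even $k$ the first alternative in \eqref{deg} implies the second, and there are $(u(q-1))^{k/2}$. So the degenerate $M$ contribute $\varepsilon_kx^{k+1}$. If $p>k$, there are no others, by Theorem~\ref{class}.

If $p=k$, we must add the ideals of Proposition~\ref{boundary}. There are $k-r$ cores $\Psi_{j,j'}$ with a strip of length $r$, each of size $k+r+1$. An ideal with such a support and with $d(M)=1$ is determined by the $k+r-2$ nonzero ratios of its corner entries, and by the arbitrary ratio $w/v$. This gives $q(q-1)^{k+r-2}$ ideals, each of weight $\omega_1=u$.
\end{proof}

Expanding the coefficient of $x^N$ in \eqref{mainformula} in the basis $(\omega_d)$ gives the number of ideals of class less than $k$ with $d(L)=d$. To obtain the total number, apply the linear map $\langle\,\cdot\,\rangle$ on $\mathbb Q[u]$ which sends every $\omega_d$ to $1$. Sorting the $\ell$-tuples in $K^j$ by their span gives
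\begin{equation}\label{span}
(u+1)^j=\sum_{d=0}^j\qbin jdq\,\omega_d .
\end{equation}
Therefore
\[
\langle u^m\rangle=V_m(q):=\sum_{j=0}^m(-1)^{m-j}\binom mj\sum_{d=0}^j\qbin jdq .
\]
This is the number of subspaces of $\F_q^m$ that lie in no coordinate hyperplane.

\begin{corollary}\label{poly}
For $k\ge2$, let $I_{N,k}(q)\in\mathbb Z[q]$ be obtained from the coefficient of $x^N$ in $(P_{k-1}+\varepsilon_kx^{k+1})/P_k$ by replacing each $u^m$ with $V_m(q)$.

{\rm(a)} If $p>k$, then $\n_N(\F_q)$ has exactly $I_{N,k}(q)$ ideals of class less than $k$.

{\rm(b)} If $p\le k$ and $N\ge k+2$, then it has more than $I_{N,k}(q)$ such ideals.

{\rm(c)} The value $I_{N,k}(1)$ is the number of Dyck paths of length $2N$ and height at most $k$.
\end{corollary}

\begin{proof}
In every characteristic, the proof of Theorem~\ref{main} shows that $I_{N,k}(q)$ counts the ideals whose support has class less than $k$, together with the degenerate ideals whose support has class $k$. So (a) and (b) follow from Theorem~\ref{class} and the last assertion of Proposition~\ref{core}.

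At $q=1$ we have $V_m(1)=1$ and $\varepsilon_k=0$, and each weight \eqref{W} is replaced by $1$. So $I_{N,k}(1)$ counts the plane forests with $N$ vertices and at most $k$ levels. Their contours are the Dyck paths in (c).
\end{proof}

At $q=u=1$, the series \eqref{defP} is $(1-xt)/(1-t+xt^2)$. Thus $P_k$ reduces to $x^{(k+1)/2}U_{k+1}(1/2\sqrt x)$, and we recover \eqref{cheb}.

For $k=2$, Theorem~\ref{main} is explicit in every characteristic. It yields the following formula, which reduces to Peterson's number $2^{N-1}$ at $q=1$.

\begin{corollary}\label{abelian}
Let $\chi=1$ if $q$ is even, and $\chi=0$ if $q$ is odd. The number of Abelian ideals of $\n_N(\F_q)$ is
\[
\sum_{m\ge0}V_m(q)\left[\binom N{2m}+(q-1)\binom{N-2}{2m-1}+\chi\,q(q-1)\binom{N-3}{2m-1}\right].
\]
\end{corollary}

\begin{proof}
For $k=2$, the right-hand side of \eqref{mainformula} is
\[
\bigl(1-x+u(q-1)x^3+\chi\,uq(q-1)x^4\bigr)\sum_{m\ge0}\frac{u^mx^{2m}}{(1-x)^{2m+2}}.
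\]
Extract the coefficient of $x^N$ and apply $\langle\,\cdot\,\rangle$.
\end{proof}

For $N=3$ this gives $q+3$, accounting for the zero ideal, the centre, and the $q+1$ planes containing the centre.

\begin{problem}
Find $E_k$ in closed form for $p<k$.
\end{problem}

The coefficient of $x^{k+1}$ in $E_k$ counts the tuples of nonzero linear forms with $v_1\cdots v_k\sim0$. A description of these tuples would in particular answer Sch\"utzenberger's question of which words occur in Lie polynomials modulo $p$ (see \cite[Problem~1.2]{Mi}).

\section{Normal subgroups of the unitriangular group}

Let $q=p^f$ and $UT_N(\F_q)=1+\n$. By a theorem of Levchuk (\cite[Th.~1]{L74}, reproved in \cite{Ga}), the normal subgroups of $UT_N(\F_q)$ are exactly the sets $1+\Lambda$, where $\Lambda$ is an additive subgroup of $\n$ with $[\n,\Lambda]\subseteq\Lambda$. The $K$-span $L$ of such a subgroup is an ideal. Moreover $[\n,L]=[\n,\Lambda]$, because scalars can be moved into the first argument of the bracket.

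\begin{proposition}\label{group}
The group $G=1+\Lambda$ and the ideal $L$ have the same class of nilpotence.
\end{proposition}

\begin{proof}
Let the support of $L$ have class $k$; we may assume $k\ge1$. For $X\in\ii$ and $Y\in\ii^m$, the commutator of $1+X$ and $1+Y$ is congruent to $1+[X,Y]$ modulo $\ii^{m+2}$. Since $\ii^{k+1}=0$, the group $G$ has class at most $k$. For the same reason, the iterated commutator of $k$ elements $1+X_j$ is $1$ plus the iterated bracket of the $X_j$. So $G$ has class $k$ if and only if $L$ does.

By Proposition~\ref{drop}, it remains to show that $G$ has class at least $k-1$ when $k\ge2$. If $Y\in\n$ is supported in the last column, then
\[
(1+X)(1+Y)(1+X)^{-1}(1+Y)^{-1}=1+XY .
\]
As $G$ is normal, the $(k-1)$st term of its lower central series therefore contains $1+X_1\cdots X_{k-1}e_{a_{k-1},N}$ for all $X_j\in\Lambda$. Some such element is nontrivial, because $\alpha_{k-1}\ne0$ and $\Lambda$ spans $L$.
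\end{proof}

\begin{theorem}\label{normal}
For $k\ge2$, the number of normal subgroups of $UT_N(\F_q)$ of class less than $k$ is obtained from the coefficient of $x^N$ in $(P_{k-1}+E_k)/P_k$ by replacing each $u^m$ with
\[
V'_m=\sum_{j=0}^m(-1)^{m-j}\binom mj\sum_{d=0}^{fj}\qbin{fj}dp .
\]
In particular, for every prime $p>k$ and every $N$, the group $UT_N(\F_p)$ has exactly $I_{N,k}(p)$ normal subgroups of class less than $k$. For every $q$, the Abelian normal subgroups are counted by Corollary~\ref{abelian} with $V'_m$ in place of $V_m(q)$.
\end{theorem}

\begin{proof}
Let $\nu_d$ be the number of additive subgroups of $K^d$ that span $K^d$ over $K$. The subgroups $\Lambda$ with a given span $L$ correspond to the spanning additive subgroups of $L/[\n,L]$, so there are $\nu_{d(L)}$ of them. By Proposition~\ref{group}, the desired number is obtained by applying the linear map $\omega_d\mapsto\nu_d$ to \eqref{mainformula}.

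By \eqref{span}, this map sends $(u+1)^j$ to the total number of additive subgroups of $K^j$, which is $\sum_d\qbin{fj}dp$. Hence it sends $u^m$ to $V'_m$. Finally, $V'_m=V_m(p)$ when $f=1$.
\end{proof}

\end{document}
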